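# A maximum principle proof of the $C^\alpha$ regularity of $u/d^s$ in $C^{1,\alpha}$ domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ros-Oton and Serra proved that solutions of stable nonlocal Dirichlet problems of order $2s$ in $C^{1,\alpha}$ domains satisfy $u/d^s\in C^\alpha$ up to the boundary, for every $\alpha<s$. We give a short, self-contained proof. It uses no blow-up, Liouville theorem, regularized distance, improvement of oscillation or prior regularity theory. The solution is replaced by an ordered pair of a subsolution and a supersolution in the tangent half-space, and two applications of the maximum principle give the sharp boundary expansion.

## 1. Introduction

Let $s\in(0,1)$ and
$$
Lu(x)=\int_{\mathbb R^n}\Big(\frac{u(x+y)+u(x-y)}2-u(x)\Big)K(y)\,dy,\qquad K(y)=\frac{a(y/|y|)}{|y|^{n+2s}},
$$
where $a$ is measurable and $0<\lambda\le a\le\Lambda$. We may assume that $a$ is even. We consider
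$$
Lu=f\ \text{ in }\Omega\cap B_1,\qquad u=0\ \text{ in }B_1\setminus\Omega, \tag{1}
$$
with $0\in\partial\Omega$ and $f$ bounded. A *solution* is a function $u\in L^\infty(\mathbb R^n)$ that is either a weak ($H^s$) solution or a distributional solution continuous in $B_1$. The second class includes viscosity solutions. Write $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$.

**Theorem A** (Ros-Oton and Serra [RS17, Theorem 1.2]). *Let $\alpha\in(0,s)$, let $\Omega$ be a $C^{1,\alpha}$ domain, and let $u$ solve (1). Then*
$$
\|u/d^s\|_{C^\alpha(\overline\Omega\cap B_{1/2})}\le C\big(\|f\|_{L^\infty(\Omega\cap B_1)}+\|u\|_{L^\infty(\mathbb R^n)}\big),
$$
*where $C$ depends only on $n,s,\alpha,\lambda,\Lambda$ and $\Omega$.*

### Previous results

For the fractional Laplacian in $C^{1,1}$ domains, Krylov's oscillation method gives the estimate with a small exponent [RS14]. Sharp results were proved by Grubb [G] for smooth kernels and domains, by Ros-Oton and Serra [RS16b] for stable operators in $C^{1,1}$ domains, and by De Silva and Savin [DS] for the half-Laplacian in $C^{1,\alpha}$ domains.

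The most streamlined proof of Theorem A that I know is in the book of Fernández-Real and Ros-Oton [FR, §2.7]. That book, Ros-Oton and Weidner [RW], and Grube and Ros-Oton [GR] also treat wider classes of kernels. All of them obtain the boundary expansion by the scheme of [RS17], which has four ingredients:

1. interior regularity theory;
2. a boundary Hölder estimate, which in [RS17] and [FR] uses barriers built from a regularized distance;
3. a Liouville theorem in the half-space, whose one-dimensional case is proved through the extension problem in [RS16a] and by Wiener–Hopf factorization in [GR];
4. a contradiction and compactness argument over solutions, domains and operators.

### What is new

The contribution of this paper is a direct proof of Theorem A that takes none of these as input. It rests on two observations.

* **The curved boundary can be removed in one step.** Let $h=(x_n)_+^s$. For an explicit function $E\ge0$, the functions $U=\max(u-3E,-h)$ and $V=\min(u+3E,h)$ are a subsolution and a supersolution in the tangent *half-space*. They vanish outside it and satisfy $U\le V$.
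* **Such a pair is separated by a multiple of $h$, up to $O(|x|^{s+\alpha})$.** This follows from one tangential and one normal two-point maximum principle (Proposition 3). The exponent $\alpha$ comes out directly, and the interior estimate is a special case.

Sections 2–5 contain the complete proof and quote no regularity result. They also give the $C^s$ estimate [RS17, Proposition 1.1]. Section 6 is a supplement that deduces the boundary Harnack principle in $C^1$ domains from the same expansion. We do not treat the separate results of [RS17] on equations with bounded measurable coefficients, or the wider kernel classes mentioned above.

**Credit for ideas.** Maximizing over pairs of points is the method of Ishii and Lions [IL]. The comparison of the shifts $k$ and $2k$ in Section 3 is an analytic form of the refined basic coupling of Luo and Wang [LW]. In Section 4, linearizing a barrier and correcting it by a higher power follows [RS17, §2], although we do this only for one explicit function.

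## 2. Preliminaries

Until Section 5, the constants $c,C>0$ depend only on $n,s,\alpha,\lambda,\Lambda$. Put
$$
H=\{x_n>0\},\qquad h=(x_n)_+^s,\qquad T(v)=\int_{\mathbb R^n}\frac{|v(x)|}{(1+|x|)^{n+2s}}\,dx .
$$
The class of operators is invariant under rotations, and $L[v(r\,\cdot)]=r^{2s}(Lv)(r\,\cdot)$.

**Touching.** A pointwise lower bound on $Lv(x)$ includes the assertion that the negative part of the integrand is integrable, and it allows $Lv(x)=+\infty$. Upper bounds are read in the same way. If $v\ge\varphi$ in $\mathbb R^n$ with equality at $x$, then $Lv(x)\ge L\varphi(x)$. If $v\geq0$ and $v(x)=0$, then $Lv(x)=\int v(z)K(z-x)\,dz$.

**Truncation and mollification.** Replacing $v$ by $v\chi_{B_R}$ changes $Lv$ by at most $C_{R,R'}T(v)$ in a smaller ball $B_{R'}$. Mollification commutes with $L$, so it turns distributional bounds on $Lv$ into pointwise bounds on a slightly smaller set.

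The next two lemmas are classical.

**Lemma 1** (Kato's inequality). *If $u$ solves (1), then $L|u|\ge-\|f\|_\infty$ in $B_1$ in the sense of distributions.*

*Proof.* Let $\Phi$ be smooth and convex, with $|\Phi'|\le1$ and $\Phi=0$ near $0$. Such functions approximate $|\cdot|$ uniformly, so it suffices to prove $L\Phi(u)\ge-\|f\|_\infty$.

If $u$ is continuous, its mollifications satisfy $L\Phi(u_\varepsilon)\ge\Phi'(u_\varepsilon)Lu_\varepsilon$. On a compact subset of $B_1$ and for small $\varepsilon$, we have $\Phi'(u_\varepsilon)=0$ where $d\le\varepsilon$, and $|Lu_\varepsilon|\le\|f\|_\infty$ elsewhere. Let $\varepsilon\to0$.

If $u$ is a weak solution, test (1) with $\eta\,\Phi'(u)$, where $0\le\eta\in C_c^\infty(B_1)$, and use the convexity inequality
$$(\Phi(A)-\Phi(B))(\eta_1-\eta_2)\le(A-B)(\Phi'(A)\eta_1-\Phi'(B)\eta_2),\qquad \eta_1,\eta_2\ge0.\qquad\square$$

Let $\mathcal L$ be the operator on $\mathbb R$ with kernel $|t|^{-1-2s}$. Polar coordinates give
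$$
L[p(x_n)]=c_L\,(\mathcal Lp)(x_n),\qquad c_L=\tfrac12\int_{S^{n-1}}|\theta_n|^{2s}a(\theta)\,d\theta\in[c,C]. \tag{2}
$$

**Lemma 2.** *For $0<\gamma<2s$ and $t>0$ we have $\mathcal L t_+^\gamma=\kappa_\gamma t^{\gamma-2s}$, where $\kappa_\gamma$ has the sign of $\gamma-s$. In particular $Lh=0$ in $H$. If $\gamma>s$, then $\mathcal Lt_+^\gamma\ge c_\gamma|t|^{\gamma-2s}$ on all of $\mathbb R$, with $c_\gamma>0$.*

*Proof.* The formula follows by scaling. Substituting $t\mapsto1/t$ on $(1,\infty)$ gives
$$
\kappa_s=\int_0^1\frac{(1-t^s)(t^{s-1}-1)}{(1-t)^{1+2s}}\,dt-\frac1{2s}=0,
$$
since the integrand is the derivative of $-\frac1{2s}(1-t^s)^2(1-t)^{-2s}$. The function $\gamma\mapsto\kappa_\gamma$ is convex on $[0,2s)$ and $\kappa_0=-\frac1{2s}$, which gives the signs. For $t\le0$ we have $\mathcal Lt_+^\gamma=\int_0^\infty r^\gamma(r-t)^{-1-2s}dr$. This is a positive multiple of $|t|^{\gamma-2s}$, and is $+\infty$ at $t=0$. $\square$

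## 3. The half-space estimate

**Proposition 3.** *Let $u$ and $E\ge0$ be continuous in $\mathbb R^n$ and smooth in $H$, with $T(E)<\infty$ and*
$$|u|\le h+E\quad\text{in }\mathbb R^n.$$
*Suppose that $G=\{E<h\}$ has compact closure in $H$ and that, for some $A>0$,*
$$|Lu|\le Ax_n^{\alpha-s}\quad\text{and}\quad LE\le Ax_n^{\alpha-s}\qquad\text{in }G.$$
*Then:*

(a) *If $x\in H$ and $k_n=0$, then $u(x+k)-u(x)\le CA|k|^sx_n^\alpha+3E(x+k)+3E(x)$.*

(b) *There is $Q\in[-1,1]$ such that $|u-Qh|\le CA|x|^{s+\alpha}+3E$ in $\mathbb R^n$.*

*Proof.* Set
$$U=\max(u-3E,-h),\qquad V=\min(u+3E,h).$$
From $|u|\le h+E$ we get $-h\le U\le V\le h$ everywhere, and $U=-h$, $V=h$ outside $G$. In particular $U=V=0$ outside $H$, and $U+h$ is Lipschitz with compact support in $H$.

At each point of $H$, the function $U$ is touched from below either by $-h$ or, at a point of $G$, by $u-3E$. The symmetric statement holds for $V$. Hence
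$$
LU\ge-4Ax_n^{\alpha-s},\qquad LV\le4Ax_n^{\alpha-s}\qquad\text{in all of }H. \tag{3}
$$

**Step 1: tangential directions.** For $k\ne0$ with $k_n=0$, let $D_k(x)=U(x+k)-V(x)$. Define
$$
M=\sup_{x\in H,\ k}\ \frac{D_k(x)}{|k|^sx_n^\alpha}.
$$
We claim that $M\le CA$, which implies (a).

Assume $M>0$. If $D_k(x)>0$, then both $x$ and $x+k$ lie in $G$. Also $D_k(x)\le U(x+k)-U(x)=O(|k|)$, uniformly in $x$. So $M$ is finite and is attained at some pair $(x,k)$. The function
$$W(z)=M|k|^s(z_n)_+^\alpha-D_k(z)$$
is nonnegative in $\mathbb R^n$ and vanishes at $x$. Since $\kappa_\alpha<0$, (3) gives
$$
LW(x)\le-cM|k|^sx_n^{\alpha-2s}+8Ax_n^{\alpha-s}.
$$
On the other hand, $U\le V$ implies $D_k(z)+D_k(z+k)\le D_{2k}(z)$. Therefore
$$W(z)+W(z+k)\ge(2-2^s)M|k|^s(z_n)_+^\alpha .$$
Integrate this over $B_{|k|}(x)$, on half of which $z_n\ge x_n$. We obtain
$$
LW(x)\ge c|k|^{-n-2s}\int_{B_{2|k|}(x)}W\ \ge\ cM|k|^{-s}x_n^\alpha .
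$$
The two bounds on $LW(x)$ give
$$cM\big[(|k|/x_n)^s+(x_n/|k|)^s\big]\le8A.$$
The bracket is at least $2$, so the claim follows. From now on $M$ denotes the upper bound $CA$. (If $n=1$ this step is vacuous.)

**Step 2: reduction to one variable.** Let $R(x)=|x|^s(x_n)_+^\alpha$. We first check that
$$LR\le Cx_n^{\alpha-s}\quad\text{in }H. \tag{4}$$
Fix $x\in H$ and put $F(z)=(|z|^s-|x|^s)(z_n)_+^\alpha$. Since $\kappa_\alpha<0$, we have $LR(x)\le LF(x)$. Moreover $F(x)=0$, $|D^2F|\le Cx_n^{s+\alpha-2}$ in $B_{x_n/2}(x)$, and $|F(x+y)|\le C|y|^{s+\alpha}$ for $|y|\ge x_n/2$. As $s+\alpha<2s$, integration gives (4).

Now define
$$
p(t)=\max_{x'}\,(U-MR)(x',t),\qquad q(t)=\min_{x'}\,(V+MR)(x',t).
$$
Since $G$ is bounded and $R$ increases with $|x'|$, the extrema are attained in a fixed compact set of $x'$. Thus $p$ and $q$ are continuous, vanish for $t\le0$, and are $O(t^{s+\alpha})$ at infinity. They have three further properties.

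* $p\le q$. This follows from Step 1 and $|x-y|^s\le|x|^s+|y|^s$.
* $p\le t_+^s$ and $q\ge-t_+^s$. Outside the compact set $I=\{x_n:x\in\overline G\}\subset(0,\infty)$, we have $p\le-t_+^s$ and $q\ge t_+^s$.
* For $t>0$ and some constant $B=CA$,
$$\mathcal Lp\ge-Bt^{\alpha-s},\qquad\mathcal Lq\le Bt^{\alpha-s}. \tag{5}$$
Indeed, $U-MR$ touches $z\mapsto p(z_n)$ from below at a maximizing point $(x',t)$, so (2), (3) and (4) apply. The argument for $q$ is symmetric.

**Step 3: the normal direction.** We claim that, for some $N=N(s,\alpha)$,
$$
\Psi(t_1,t_2):=\frac{p(t_1)}{t_1^s}-\frac{q(t_2)}{t_2^s}+NBt_1^\alpha-(N+1)Bt_2^\alpha\le0\qquad\text{for }0<t_1\le t_2. \tag{6}
$$
Suppose not. Where $\Psi>0$ we have $p(t_1)/t_1^s>q(t_2)/t_2^s$, which forces $t_1,t_2\in I$ and $t_1\neq t_2$. So $\Psi$ attains a positive maximum at some $t_1<t_2$. Put
$$
F_1=p+NBt_+^{s+\alpha}-\mu_1t_+^s,\qquad F_2=q+(N+1)Bt_+^{s+\alpha}-\mu_2t_+^s,
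$$
with $\mu_i$ chosen so that $F_i(t_i)=0$. Then $\mu_1-\mu_2=\Psi(t_1,t_2)>0$. Maximality in each variable and the inequality $p\le q$ give
$$
F_1\le0\ \text{ on }(-\infty,t_2],\qquad F_2\ge0\ \text{ on }[t_1,\infty),\qquad F_2-F_1\ge Bt_+^{s+\alpha}\ \text{ on }\mathbb R .
$$

Let $K_i(t)=|t-t_i|^{-1-2s}$. To the left of $(t_1+t_2)/2$ we have $K_1\ge K_2$ and $F_1\le0$. To the right we have $K_2\ge K_1$ and $F_2\ge0$. In both cases
$$F_2K_2-F_1K_1\ge(F_2-F_1)\min(K_1,K_2)\ge0.$$
Integrating, and keeping only $t>t_2$ on the right, we get
$$
\mathcal LF_2(t_2)-\mathcal LF_1(t_1)\ge\frac B{2s}\,t_2^{s+\alpha}(t_2-t_1)^{-2s}.
$$
Let $\kappa=\kappa_{s+\alpha}>0$. By (5), the left side is at most
$$B\big((N+1)\kappa+1\big)t_2^{\alpha-s}-B(N\kappa-1)t_1^{\alpha-s}.$$
Dividing by $Bt_2^{\alpha-s}$ and writing $\theta=t_1/t_2\in(0,1)$, we arrive at
$$
\frac{(1-\theta)^{-2s}}{2s}+(N\kappa-1)(\theta^{\alpha-s}-1)\le\kappa+2 .
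$$
Choose $\theta_0\in(0,1)$ so that the first term exceeds $\kappa+2$ for $\theta\ge\theta_0$. Then choose $N>1/\kappa$ so that the second term exceeds $\kappa+2$ for $\theta\le\theta_0$. Both terms are positive, so we have a contradiction. This proves (6).

The pair $(-q,-p)$ has the same properties as $(p,q)$, so it also satisfies (6). The two inequalities together give
$$
\frac{p(t_1)}{t_1^s}-CAt_1^\alpha\le\frac{q(t_2)}{t_2^s}+CAt_2^\alpha\qquad\text{for all }t_1,t_2>0 .
$$
Let $Q$ be the supremum of the left side. As $t_1,t_2\to0$, the two sides tend to $-1$ and $1$, so $|Q|\le1$. Finally,
$$
u-3E\le U\le p(x_n)+MR\le Qh+CA|x|^{s+\alpha}.
$$
Similarly $u+3E\ge V\ge Qh-CA|x|^{s+\alpha}$. This proves (b). $\square$

**Corollary 4** (interior estimate). *If $T(v)\le1$, $|v|\le1$ in $B_1$, and $|Lv|\le1$ in $B_1$ in the sense of distributions, then $\|v\|_{C^s(B_{1/2})}\le C$.*

*Proof.* After truncating to $B_{7/8}$ and mollifying, we may assume that $v\in C_c^\infty(B_1)$, $|v|\le1$, and $|Lv|\le C$ in $B_{3/4}$.

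Let $n\ge2$ and take two points of $B_{1/2}$. Rotate so that they have the same height, and move the centre of the ball to $2e_n$. Then $|v|\le h$. Let $\zeta\in C_c^\infty(B_{3/4}(2e_n))$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $B_{1/2}(2e_n)$. For $E=(1-\zeta)h$, we have $G=\{\zeta>0\}$, and $LE=-L(\zeta h)$ is bounded there. Proposition 3(a) gives the result.

For $n=1$, apply the two-dimensional case to $v(x_2)$, using (2). $\square$

## 4. Expansion at a boundary point

The next statement needs flatness at only one point. Theorem A uses the case $\delta=0$. Positive $\delta$ leaves room to mollify.

**Proposition 5.** *Let $\delta\in[0,1]$ and $\tau(x)=(|x|^2+\delta^2)^{(1+\alpha)/2}$. Suppose that $T(u)\le1$ and that, in $B_1$,*
$$
|u|\le1,\qquad L|u|\ge-1,\qquad u=0\ \text{ where }x_n<-\tau/4,\qquad|Lu|\le1\ \text{ where }x_n>\tau/4,
$$
*in the sense of distributions. Then there is $Q$ with $|Q|\le C$ and*
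$$|u-Qh|\le C\,\tau\,|x_n|^{s-1}\quad\text{a.e. in }B_1 .$$

*Proof.* The hypotheses for $\delta=0$ imply those for every $\delta>0$, and $C$ does not depend on $\delta$. So we may assume $\delta>0$.

Let $v$ and $m$ be the mollifications of $u\chi_{B_1}$ and $|u|\chi_{B_1}$ at a sufficiently small scale. Then $|v|\le m\le1$, and $m$ has compact support in $\{x_n>-\tau/2\}$. Also $Lm\ge-C$ in $B_{1/2}$, and $|Lv|\le C$ in $B_{1/2}\cap\{x_n>\tau\}$. It suffices to prove the estimate for $v$.

We use the function $g=(x_n+\tau)_+^s$ and the inequality
$$
|\xi_+^s-\eta_+^s|\le|\xi-\eta|\,|\eta|^{s-1}\qquad(\xi\in\mathbb R,\ \eta\ne0). \tag{7}
$$
By homogeneity, (7) reduces to the evident cases $\eta=\pm1$. Below, $\rho\in(0,\frac12)$ is a small constant.

**Step 1: $|Lg|\le C|x|^{\alpha-s}$ in $B_\rho\cap\{g>0\}$.** Fix $x\neq0$ in this set, and let
$$\ell(y)=x_n+\tau(x)+(e_n+\nabla\tau(x))\cdot y.$$
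We have $|\nabla\tau(z)|\le2|z|^\alpha$ and $|D^2\tau(z)|\le C|z|^{\alpha-1}$ for all $z$. Hence $|\nabla\ell|\ge\frac12$ if $\rho$ is small. Taylor's formula and (7) give
$$
|g(x+y)-\ell(y)_+^s|\le C\min\big(|x|^{\alpha-1}|y|^2,\ |y|^{1+\alpha}\big)\,|\ell(y)|^{s-1}.
$$
By Lemma 2, $L(\ell_+^s)(0)=0$. Integrating first in the direction of $\nabla\ell$ shows that $\int_{B_r}|\ell|^{s-1}\le Cr^{n+s-1}$ for every $r>0$. Summing over the annuli of radii $r=2^j|x|$, $j\in\mathbb Z$, we find
$$
|Lg(x)|\le C\sum_{r\le|x|}|x|^{\alpha-1}r^{1-s}+C\sum_{r>|x|}r^{\alpha-s}\le C|x|^{\alpha-s}.
$$

**Step 2: $|v|\le C_1g$ in $\mathbb R^n$.** Let
$$\varphi=g-\tfrac12\min\big(h,(x_n)_+^{s+\alpha/2}\big)\ \ge\ g/2 .$$
The minimum equals $(x_n)_+^{s+\alpha/2}$ for $x_n\le1$. By Step 1 and Lemma 2, for small $\rho$,
$$
L\varphi\le C|x|^{\alpha-s}-c|x|^{\alpha/2-s}+C\le-1\qquad\text{in }B_\rho\cap\{g>0\}.
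$$
(Where $x_n=0$, in fact $L\varphi=-\infty$.)

On the support of $m$ we have $\varphi\ge\frac12(\tau/2)^s$. So $m/\varphi$ attains its maximum $\mu$ at some point $x$ of this support. If $|x|\ge\rho$, then $\mu\le C$. If $|x|<\rho$, then $0\le L(\mu\varphi-m)(x)\le-\mu+C$. In both cases $|v|\le m\le C_1g$, with a constant $C_1\ge1$.

**Step 3: conclusion.** Let
$$
E=C_2\big(g-h+|x|^{s+\alpha}\big),\qquad C_2=\max\big(\rho^{-\alpha},(2^s-1)^{-1}\big).
$$
Then $|v|/C_1\le g\le h+E$. At a point where $E<h$, we have $C_2|x|^\alpha<1$ and $g<2^sh$. Hence
$$G=\{E<h\}\subset B_\rho\cap\{x_n>\tau\},$$
and this set has compact closure in $H$.

By homogeneity, $L|x|^{s+\alpha}\le C|x|^{\alpha-s}$. With Step 1, this gives $LE\le C|x|^{\alpha-s}\le Cx_n^{\alpha-s}$ in $G$. Also $|Lv|\le C\le Cx_n^{\alpha-s}$ in $G$. Proposition 3(b), applied to $v/C_1$, yields $Q$ with $|Q|\le C_1$ and
$$|v-Qh|\le C\big(|x|^{s+\alpha}+g-h\big)\le C\tau|x_n|^{s-1}.$$
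The last inequality uses (7). $\square$

## 5. Proof of Theorem A

It remains to pass from the expansion to a Hölder norm. Constants may now depend on $\Omega$. Assume $\|u\|_\infty+\|f\|_\infty\le1$ and put $w=u/d^s$.

At $z\in\partial\Omega\cap B_{3/4}$, use coordinates centred at $z$ in which $e_n$ is the inner normal. There is $r_0\in(0,\frac18)$, independent of $z$, such that in $B_{r_0}$ the domain is the epigraph of a function $\Gamma$ with $\Gamma(0)=0$ and $|\nabla\Gamma(x')|\le\frac14(|x'|/r_0)^\alpha$. By Lemma 1, Proposition 5 applies to $u(r_0\,\cdot)$ with $\delta=0$. Thus
$$
|u-Qh|\le C|x|^{1+\alpha}|x_n|^{s-1},\qquad|Q|\le C. \tag{8}
$$
This holds a.e. in $B_{r_0}$, and then a.e. in $\mathbb R^n$ because $u$ is bounded.

**Nearby points.** We claim that, for a small constant $r_1>0$ and every $x_0\in\Omega\cap B_{5/8}$,
$$
|w(x_0)|\le C,\qquad|w(y)-w(x_0)|\le C|y-x_0|^\alpha\quad\text{if }|y-x_0|\le\tfrac14\min(d(x_0),r_1). \tag{9}
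$$
If $d(x_0)\ge r_1$, this follows from Corollary 4.

Otherwise let $r=d(x_0)$ and use the coordinates at a nearest boundary point $z$, so that $x_0=re_n$. The function $v(x)=r^{-s-\alpha}(u-Qh)(rx)$ satisfies $|Lv|\le1$ in $B_1(e_n)$. By (8), $|v|\le C|x|^{1+\alpha}|x_n|^{s-1}$. This majorant is bounded in $B_{1/2}(e_n)$, locally integrable, and homogeneous of degree $s+\alpha<2s$. So $T(v)\le C$, and Corollary 4 gives
$$\|v\|_{C^s(B')}\le C,\qquad B'=B_{1/4}(e_n).$$

Let $D(x)=d(rx)/r$. Then $D(e_n)=1$ and $D\ge\frac34$ in $B'$. At almost every point of $B'$, the vector $\nabla D$ is the inner normal at a boundary point within $3r$ of $z$. Hence $|\nabla D-e_n|\le Cr^\alpha$, and so $\|D-x_n\|_{C^{0,1}(B')}\le Cr^\alpha$. The identity
$$
w(rx)-Q=Q\big((x_n/D)^s-1\big)+r^\alpha vD^{-s}
$$
now gives
$$\|w(r\,\cdot)-Q\|_{C^s(B')}\le Cr^\alpha. \tag{10}$$
Since $\alpha<s$, this implies (9).

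**Arbitrary points.** Let $x,y\in\Omega\cap B_{1/2}$ and $r=|x-y|$. By (9), we may assume that $r$ is small and that $d(x)<4r$. Use the coordinates at a boundary point nearest to $x$. The boundary has slope at most $\frac14$, so
$$d(\xi+te_n)\ge t/2\qquad\text{for }\xi\in\{x,y\},\quad0<t\le8r.$$
Put $t_j=8r(7/8)^j$. Then (9) applies to consecutive points of each sequence $\xi+t_je_n$, and to the pair $x+t_0e_n$, $y+t_0e_n$. Therefore
$$|w(x)-w(y)|\le C\sum_{j\ge0}t_j^\alpha\le Cr^\alpha .$$
Thus $w$ extends to $\overline\Omega\cap B_{1/2}$ with the asserted bound. This proves Theorem A. $\blacksquare$

**Remark.** The bound $\|u\|_{C^s(B_{1/2})}\le C$ also follows. For the pairs of points in (9), use (10) or Corollary 4. For all other pairs, use $|u|\le C\min(d,r_1)^s$.

## 6. Supplement: $C^1$ domains

This section is not needed for Theorem A. Iterating Proposition 5 with $\delta>0$ gives the boundary Harnack principle of [RS17], again without blow-up or a Liouville theorem.

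**Theorem B.** *Let $\Omega$ be a $C^1$ domain and $\alpha\in(0,s)$. Let $u$ and $\phi$ be continuous solutions of (1), each with its own bounded right-hand side. Assume that $\phi\ge0$ in $\mathbb R^n$, $T(\phi)=1$, and $-C_0\le L\phi\le\lambda/2$ in $\Omega\cap B_1$. Then*
$$\|u/\phi\|_{C^\alpha(\Omega\cap B_{1/2})}\le C\big(\|u\|_{L^\infty(\mathbb R^n)}+\|Lu\|_{L^\infty(\Omega\cap B_1)}\big),$$
*where $C$ depends only on $n,s,\alpha,\lambda,\Lambda,\Omega$ and $C_0$.*

In the arXiv version of [RS17, Theorem 1.3], the smallness condition is printed as $L\phi\ge-\delta$. With the present sign of $L$, a small *upper* bound is needed. Otherwise $\phi$ could be a bump compactly supported in $\Omega$ plus a large multiple of $\chi_{\mathbb R^n\setminus B_2}$, and would vanish in part of $\Omega\cap B_{1/2}$.

The normalization used there is $\sup_{B_{1/2}}\phi\ge1$. When $|L\phi|$ is small, it implies $T(\phi)\ge c$ by part (i) of the next lemma, so Theorem B applies to $\phi/T(\phi)$.

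The lemma consists of the two known halves of the Harnack inequality. We follow [CS, Theorem 5.1] and [RS19, Theorem 2.2].

**Lemma 6.** (i) *If $v$ is bounded, $A\geq0$, and $L|v|\ge-A$ in $B_2$, then $|v|\le C(T(v)+A)$ in $B_1$.*

(ii) *Let $0\le b\in C_c(B_1)$ satisfy $T(b)\le A$, and $Lb\ge-A$ on $\{b>0\}$. If $\phi\ge0$ is bounded and $L\phi\le\frac\lambda2T(\phi)$ near the support of $b$, then $\phi\ge cA^{-1}T(\phi)\,b$.*

*Proof.* (i) Let $m$ be a mollification of $|v|$, and let $\omega(z)=(2-|z|^2)_+$. Let $x$ maximize $\omega^nm$, and put $\rho=\omega(x)$ and $\theta\in(0,\frac18)$. Since $m(x)\rho^n\omega^{-n}$ touches $m$ from above at $x$, the second differences of $m$ at $x$ are at most $Cm(x)|y|^2/\rho^2$ for $|y|\le\theta\rho$. Splitting the integral at $|y|=\theta\rho$ gives
$$-A\le Lm(x)\le(C\theta^2-c)(\theta\rho)^{-2s}m(x)+C(\theta\rho)^{-n-2s}T(m).$$
For a small fixed $\theta$, this yields $\rho^nm(x)\le C(T(v)+A)$.

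(ii) By mollifying and adding a small constant, we may treat $\phi$ as smooth and positive. Let $\mu$ be the minimum of $\phi/b$ on $\{b>0\}$, attained at $x$. Since $K(z-x)\ge\lambda(1+|z|)^{-n-2s}$,
$$\tfrac\lambda2T(\phi)+\mu A\ge L(\phi-\mu b)(x)\ge\lambda\big(T(\phi)-\mu A\big).$$
Hence $\mu A\ge cT(\phi)$. $\square$

*Proof of Theorem B.* Assume $\|u\|_\infty+\|Lu\|_\infty\le1$ and fix $\beta\in(\alpha,s)$. Let $\theta\in(0,\frac1{16})$ be a small number. Constants do not depend on $\theta$ until it is fixed.

Choose $r_0<\frac18$ so that, in the coordinates at any $z\in\partial\Omega\cap B_{3/4}$, the boundary has slope at most $\theta^2/4$ in $B_{r_0}$. For $r\le r_0$ and a continuous solution $v$, write in these coordinates
$$v_r(x)=v(rx),\qquad\|v\|_r=T(v_r)+r^{2s}\|Lv\|_{\infty},$$
where the last norm is that of the right-hand side in (1). A change of variables gives $T(\phi_r)\ge r^{2s}$, because $r+|z|\le1$. Hence $L\phi_r\le\frac\lambda2T(\phi_r)$ and $\|\phi\|_r\le CT(\phi_r)$.

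Let $b=(h-(1-\zeta)|x|^s)_+$, where $\zeta\in C_c^\infty(B_{1/2})$ is a cutoff equal to $1$ on $B_{1/4}$. By touching, $Lb\ge-C$ on $\{b>0\}$. Lemma 6(ii), applied with $b(\cdot-\frac\theta2e_n)$, gives
$$
\phi_r\ge c\,\|\phi\|_r\,(x_n-\theta/2)_+^s\quad\text{in }B_{1/8}. \tag{11}
$$
Next use Lemma 1, Lemma 6(i), and Proposition 5 with exponent $\beta$ and $\delta=\theta$. For every continuous solution $v$ they give $Q_v$ with $|Q_v|\le C\|v\|_r$ and
$$
|v_r-Q_vh|\le C\|v\|_r\,(|x|+\theta)^{1+\beta}|x_n|^{s-1}\quad\text{in }B_1 . \tag{12}
$$
Evaluate (11) and (12) at $\sigma e_n$, where $\sigma$ is a small constant and $\theta\le\sigma$. This shows that $Q_\phi\ge c\|\phi\|_r$.

Put $\tilde v=v-(Q_v/Q_\phi)\phi$. Then $|Q_v/Q_\phi|\le C\|v\|_r/\|\phi\|_r$, so $\|\tilde v\|_r\le C\|v\|_r$. The multiples of $h$ cancel, so $|\tilde v_r|$ is bounded in $B_1$ by a constant times the right side of (12). Split
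$$T(\tilde v_{\theta r})=\theta^{2s}\int|\tilde v_r(y)|\,(\theta+|y|)^{-n-2s}\,dy$$
at $|y|=1$. Since $\beta<s$, we obtain $\|\tilde v\|_{\theta r}\le C\theta^{s+\beta}\|v\|_r$. By (11), $\|\phi\|_{\theta r}\ge c\theta^s\|\phi\|_r$. Fixing $\theta$ small, we conclude that
$$
\frac{\|\tilde v\|_{\theta r}}{\|\phi\|_{\theta r}}\le C\theta^\beta\frac{\|v\|_r}{\|\phi\|_r}\le\theta^\alpha\frac{\|v\|_r}{\|\phi\|_r}.
$$

Iterate this, starting from $v=u$ and $r=r_0$. The coefficients of the subtracted multiples of $\phi$ decay geometrically, and the norms at comparable radii are comparable. So for every $r\le r_0$ there is $\mu_r$ with
$$|\mu_r|\le C,\qquad\|u-\mu_r\phi\|_r\le Cr^\alpha\|\phi\|_r .$$

Let $x_0\in\Omega\cap B_{5/8}$ with $r=16\,d(x_0)\le r_0$, and take $z$ to be a nearest boundary point. On $B''=B_{1/64}(e_n/16)$, (11) gives $\phi_r\ge c\|\phi\|_r$. Lemma 6(i) and Corollary 4 give $\|v_r\|_{C^s(B'')}\le C\|v\|_r$ for $v=\phi$ and for $v=u-\mu_r\phi$. Hence
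$$\|(u/\phi)_r-\mu_r\|_{C^s(B'')}\le Cr^\alpha,$$
which implies (9) for $w=u/\phi$.

If instead $d(x_0)>r_0/16$, Lemma 6(ii) with a smooth bump gives $\phi\ge c$ in $B_{r_0/32}(x_0)$. Then (9) follows from Lemma 6(i) and Corollary 4.

The final step of Section 5 uses only (9) and the bound on the slope of $\partial\Omega$, so it completes the proof. $\blacksquare$
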